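# Cooperative degraded broadcast channels when only the encoder knows the state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikstein, Permuter and Steinberg found the capacity region of the physically degraded broadcast channel with a cooperation link, assuming that both the encoder and the strong receiver know the state noncausally. We remove the assumption on the strong receiver for two classes of channels. The first class strictly contains theirs, and their formula acquires one correction term. The second allows an arbitrary channel to the strong receiver when the degradation is by erasures. We also prove that some hypothesis is necessary: superposition with Gel'fand–Pinsker coding is not optimal in general, even over blocks of any fixed length. In particular, Steinberg's 2005 inner bound is not the capacity region.

## 1. Model and previous results

Alphabets are finite and logarithms are natural. The states are i.i.d. with law $P_S$, and the memoryless channel is $W(y|x,s)P_{Z|Y}(z|y)$. The encoder maps $S^n$ and independent uniform messages $M_Y,M_Z$ to $X^n$.

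The strong receiver decodes $M_Y$ from $Y^n$. It also sends the weak receiver a function of $Y^n$ with at most $e^{nC}$ values. The weak receiver decodes $M_Z$ from this and $Z^n$. Let $\mathcal C(C)$ be the capacity region of pairs $(R_Y,R_Z)$ under vanishing average error.

Any state information at the strong receiver is counted as part of $Y$. That receiver is *informed* if $S$ is a function of $Y$. The main theorem of Dikstein, Permuter and Steinberg [1] treats an informed receiver. It gives $\mathcal C(C)$ as the closure of the pairs satisfying, for some $P_{UX|S}$,

$$R_Z\le I(U;Z)-I(U;S)+C,\quad R_Y\le I(X;Y|U,S),\quad R_Y+R_Z\le I(X;Y|S).\tag{1}$$

The case $C=0$ is due to Steinberg [2], and the case without state to Dabora and Servetto [3].

For an *auxiliary law* $P_SP_{UVX|S}WP_{Z|Y}$, put

$$a=I(U;Z)-I(U;S),\quad b=I(V;Y|U)-I(V;S|U),\quad c=I(U,V;Y)-I(U,V;S).$$

The best results I know for an uninformed receiver concern $C=0$.

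- **Inner bound.** Steinberg [2] proved that $R_Z\le a$, $R_Y\le b$ is achievable. Steinberg and Shamai [4] extended this to general broadcast channels.
- **Outer bound.** Steinberg [2] gave an outer bound. Tyagi [5] gave the version
$$\begin{aligned}R_Z&\le\min\{I(U_0;Z)-I(U_0;S),\ I(U_0,U_1;Y)-I(U_0,U_1;S)\},\\ R_Y&\le I(V;Y|U_0,U_1)-I(V;S|U_0,U_1).\end{aligned}\tag{2}$$
The preprint [5] also claims that (2) is achievable. Section 6 disproves that claim.
- **Solved cases.** These include Gaussian channels with additive state [4] and semideterministic channels [6].

More recent capacity results for cooperating receivers [7, 8] concern channels without state. Huang, Liu and Liu [9] recently showed that Marton's inner bound is suboptimal. Their channels have no state and are necessarily nondegraded. To my knowledge, the optimality of Steinberg's inner bound has remained open.

## 2. New results

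Let $\mathcal R(C)$ be the set of nonnegative pairs satisfying, for some auxiliary law,

$$R_Z\le a+C,\qquad R_Y+R_Z\le\min\{a+b+C,\ c\}.\tag{3}$$

Call $W$ **transparent** if, for every law of $(S,X)$, there is a law of $(\tilde S,\tilde V,\tilde X)$ with the same state marginal and the same output marginal such that

$$I(\tilde V;\tilde Y)-I(\tilde V;\tilde S)\ge I(X;Y|S).$$

Section 4 gives two explicit families of transparent channels. They include all informed receivers, all deterministic $W$, and noisy channels that are neither.

Call $Z$ a **$\rho$-mixture** of $Y$ and $Z_0$ if an independent coin makes $Z=(1,Y)$ with probability $\rho$ and $Z=(0,Z_0)$ otherwise.

**Theorem 1 (capacity).** In each of the following cases, $\mathcal C(C)=\mathcal R(C)$ for every $C\ge0$.

**(A)** $W$ is transparent and $P_{Z|Y}$ is arbitrary. The region is then also the closure of the pairs satisfying, for some $P_{UX|S}$,

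$$\begin{aligned}R_Z&\le I(U;Z)-I(U;S)+C,\\ R_Y&\le I(X;Y|U,S),\\ R_Y+R_Z&\le I(X;Y|S)-I(U;S|Y).\end{aligned}\tag{4}$$

**(B)** $W$ is arbitrary and $Z$ is a $\rho$-mixture of $Y$ and $G$, where $G$ is both a function of $Y$ and a function of $(X,S)$. For constant $G$, this says that $Z$ is an erased copy of $Y$.

For an informed receiver $I(U;S|Y)=0$, so part (A) contains the theorem of [1]. Part (B) is new even for $C=0$. It rests on the following converse.

**Theorem 2 (outer bound for all channels).** Fix $\mu>0$, $\nu\ge0$ and any kernel $P_{J|Y}$. Put $\lambda=1+\mu$ and

$$\Gamma(U)=\lambda I(U;Z)-I(U;Y)-\mu I(U;J),$$

$$\Phi=\sup_{P_{U'UVX|S}}\big\{\Gamma(U')+\mu[I(U;J)-I(U;S)]+(1+\nu)c\big\}.$$

1. Every pair in $\mathcal C(C)$ satisfies $(1+\nu)R_Y+(\lambda+\nu)R_Z\le\lambda C+\Phi$.
2. Suppose $Z$ is a $\rho$-mixture of $Y$ and any degraded version $Z_0$ of $Y$, with $\rho>0$. For every $\ell\ge1/\rho$, the maximum of $R_Y+\ell R_Z$ is the same on $\mathcal C(C)$ and on $\mathcal R(C)$.

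Let $\mathcal R_k(C)$ be the region (3) for the $k$-fold product channel with link capacity $kC$, divided by $k$.

**Theorem 3 (a hypothesis is necessary).** There are physically degraded channels with a uniform binary state having the following properties.

1. For every $C\ge0$, there is an explicit channel on which the maximum of $R_Y+4R_Z$ over $\mathcal C(C)$ exceeds its maximum over $\mathcal R(C)$ by more than $10^{-3}$.
2. For every $C\ge0$ and every $k$, there is a channel with $\mathcal R_k(C)\subsetneq\mathcal C(C)$.
3. For every $\kappa>0$, there is a channel and a pair $(R_Y,R_Z)\in\mathcal C(0)$ with $R_Z>0$, such that every $(R_Y,R_Z')\in\mathcal R(0)$ has $R_Z'\le R_Z/\kappa$.

Since $c-a-b=I(U;Y|Z)\ge0$, the region $\mathcal R(0)$ contains Steinberg's inner bound. It also contains the Steinberg–Shamai region, whose constraints imply

$$\begin{aligned}R_Z&\le I(U_0,U_2;Z)-I(U_0,U_2;S),\\ R_Y+R_Z&\le I(U_0,U_2;Z)+I(U_1;Y|U_0)-I(U_1;U_2|U_0)-I(U_0,U_1,U_2;S).\end{aligned}$$

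Indeed, with $U=(U_0,U_2)$ and $V=U_1$, the right sides are at most $a$ and $a+b$. Theorem 3 therefore shows that both inner bounds are strictly suboptimal. A single-letter formula for all degraded channels remains open.

**Credit for methods.** The direct part combines the code of [2] with the binning of [1]. The converse in Section 4 adapts that of [2]. Auxiliary receivers such as $J$ were developed by Gohari and Nair [10]. Refuting a single-letter region through its multi-letter extension follows [9, 11], and testing this by perturbing a product law follows [12].

## 3. Preliminaries and achievability

We use the support, covering, packing and conditional typicality lemmas from [13]. We also use the Gel'fand–Pinsker theorem [13, Ch. 7]: the point-to-point capacity is $\max[I(V;Y)-I(V;S)]$.

Let $\mathcal T$ be the set of triples $(a,b,c)$ of auxiliary laws.

- **(P1)** $\mathcal T$ is compact. Apply the support lemma to $V$ given each value of $U$, and then to $U$. This gives $|\mathcal V|\le|\mathcal X||\mathcal S|$ and $|\mathcal U|\le|\mathcal X||\mathcal S|+2$ without changing the triple.
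- **(P2)** Every convex combination of triples is dominated coordinatewise by a triple. To see this, append to $U$ a time-sharing variable independent of $S$.
- **(P3)** We may assume $b\ge0$. If $b<0$, making $V$ constant preserves $a$ and increases $b$ and $c$.
- **(P4)** If $(a,b,c)\in\mathcal T$, then $(0,c,c)\in\mathcal T$, by moving $U$ into $V$. Hence $(c,0)\in\mathcal R(C)$ if $c\ge0$.

Thus $\mathcal R(C)$ is compact, convex, and closed under decreasing the rates.

**Lemma 4.** $\mathcal R_k(C)\subseteq\mathcal C(C)$ for every $k$.

*Proof.* By grouping letters it suffices to treat $k=1$. Fix a law with $b\ge0$ for which (3) has a nonnegative solution. Put

$$m=\min\{a+b+C,c\},\qquad r=\min\{a+C,m\}.$$

By time sharing it suffices to achieve $(m,0)$ and $(m-r,r)$. Note that $m-r\le b$.

Any pair with $R_Z\le C$ and $R_Y+R_Z\le c$ is achievable: send both messages to the strong receiver with a Gel'fand–Pinsker code, and forward $M_Z$. This leaves only $(m-r,r)$ with $r>C$. Decrease its positive coordinates slightly. Then $0<R_Z-C<a$ and $R_Y+R_Z<c$, and either $R_Y=0$ or $R_Y<b$.

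Choose $R_1$ slightly above $I(U;S)$ and $R_2$ slightly above $I(V;S|U)$. For each $m_Z$, draw $e^{nR_1}$ words from $P_U^n$. For each such word and each $m_Y$, draw $e^{nR_2}$ satellites from $P_{V|U}^n$. Mark each $U$-word independently with probability $1/2$.

The encoder selects the first marked word for $m_Z$ that is jointly typical with $S^n$. It then selects a jointly typical satellite for $m_Y$ and generates $X^n$ by $P_{X|UVS}$. Both selections succeed with probability tending to one, by the covering lemma. Each $U$-word is rejected with probability at least $1/2$. Conditioning on the selection therefore multiplies the law of any unselected word by at most two, so the packing bounds still apply.

The strong receiver decodes both messages by joint typicality. Errors involving an unselected $U$-word vanish because

$$R_Y+R_Z+R_1+R_2<I(U,V;Y).$$

Errors involving the selected word and a wrong $m_Y$ cannot occur if $R_Y=0$. Otherwise they vanish because $R_Y+R_2<I(V;Y|U)$.

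Partition the values of $m_Z$ into $e^{nC}$ equal bins, and let the strong receiver forward the bin index. The weak receiver decodes within that bin. It succeeds because $R_Z-C+R_1<I(U;Z)$. ∎

For the converses, fix a code, write $M=(M_Y,M_Z)$, and put

$$\bar a=\tfrac1nI(M_Z;Z^n),\quad \bar b=\tfrac1nI(M_Y;Y^n|M_Z),\quad \bar c=\tfrac1nI(M;Y^n).$$

Fano's inequality gives

$$R_Z\le\bar a+C+o(1),\quad R_Y\le\bar b+o(1),\quad R_Y+R_Z\le\bar c+o(1).\tag{5}$$

The last bound holds because both decisions are functions of $(Y^n,Z^n)$, and $I(M;Y^n,Z^n)=I(M;Y^n)$.

We use the Csiszár sum identity in the form

$$H(A^n|K)-H(B^n|K)=\sum_i\big[H(A_i|K,B^{i-1},A_{i+1}^n)-H(B_i|K,B^{i-1},A_{i+1}^n)\big].\tag{6}$$

It holds for arbitrary variables, by telescoping $H(B^i,A_{i+1}^n|K)$.

Below, $Q$ is an independent uniform time index and $(S,X,Y,Z)=(S_Q,X_Q,Y_Q,Z_Q)$. Note that $H(S^n|M)=H(S^n|M_Z)=nH(S)$.

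## 4. Transparent channels

### Proof of Theorem 1(A)

Take $U=(Q,M_Z,Z^{Q-1},S_{Q+1}^n)$ and $V=(M_Y,Y^{Q-1})$. This is an auxiliary law. By (6) and $H(Z^n)\le nH(Z)$,

$$n\bar a=H(Z^n)-nH(S)+H(S^n|M_Z)-H(Z^n|M_Z)\le na.$$

The same argument with $(M,Y^n)$ in place of $(M_Z,Z^n)$ gives $\bar c\le c$. Here degradedness lets us add $Z^{i-1}$ to the conditioning $(M,Y^{i-1},S_{i+1}^n)$. Also,

$$n\bar b\le I(M_Y;Y^n|M_Z,S^n)\le\sum_i\big[H(Y_i|M_Z,S^n,Y^{i-1},Z^{i-1})-H(Y_i|X_i,S_i)\big]\le nb^*,$$

where $b^*=I(X;Y|U,S)$. Since $b\le I(V;Y|U,S)\le b^*$, we have

$$c\le c^*:=I(U;Y)-I(U;S)+b^*=I(X;Y|S)-I(U;S|Y).\tag{7}$$

By (5), the closure of (4) contains $\mathcal C(C)$.

Conversely, fix $P_{UX|S}$ and apply transparency to the law of $(S,X)$ given each value of $U$. The resulting auxiliary law has the same marginals of $(U,S)$ and $(U,Y)$, and hence of $(U,Z)$. Its triple therefore dominates $(a,b^*,c^*)$. So every pair in (4) lies in $\mathcal R(C)$, and Lemma 4 finishes the proof. ∎

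### Two transparent families

**Family 1.** Let $X=(X_1,X_2)$ and $Y=(G,Y')$. Here $G$ is any function of $(X_1,S)$, and $Y'$ is the output of any channel with input $(X_2,G)$. Taking $G=S$ gives informed receivers, and taking $Y'$ constant gives deterministic channels.

Given a law of $(S,X)$, keep $(S,X_1)$ and redraw $X_2$ from $P_{X_2|G}$. This preserves the laws of $(S,G)$ and $(G,X_2,Y')$. With $\tilde V=(G,X_2)$ under the new law,

$$I(\tilde V;\tilde Y)-I(\tilde V;\tilde S)=H(G|S)+I(X_2;Y'|G)\ge I(X;Y|S).$$

**Family 2.** Suppose each output letter $y$ either is possible under only one state, or has $W(y|x,s)$ independent of $x$. An example is a noisy packet that carries the state in its header and may be lost.

Let $V:\mathcal S\to\mathcal X$ be a random map, independent of $S$, with $V(s)\sim P_{X|S=s}$. Set $X=V(S)$. For both kinds of letter, $V$ and $S$ are independent given $Y=y$. Hence $I(V;Y)=I(V;Y,S)=I(X;Y|S)$.

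### The correction term cannot be dropped

Let $S$ equal $0,1,*$ with probabilities $\frac14,\frac14,\frac12$. For binary $X$, let $Y=X$ if $S=*$, and $Y=S$ otherwise. Let $Z$ be $Y$ erased with probability $\frac12$.

By Theorem 1(A) and (7), the rate $R_Z=\frac12\log2$ requires $Y$ to be uniform given $S=*$, and $I(U;S|Y)=0$. Then $S$ and $Z$ are outputs of the same erasure channel from $Y$. So $a=0$, and we need $C\ge\frac12\log2$.

With an informed receiver, take $U=X$ uniform and independent of $S$ in (1). The strictly smaller link $C=\frac12\log2-I(X;Z)$ then suffices. Thus state knowledge at a deterministic receiver, which is useless without cooperation [6], can help with cooperation.

## 5. Proofs of Theorem 2 and Theorem 1(B)

### The outer bound

We prove that every code satisfies

$$\lambda\bar a+\bar b+\nu\bar c\le\Phi.\tag{8}$$

Together with (5), this gives Theorem 2(1).

Generate each $J_i$ from $Y_i$ by $P_{J|Y}$, using fresh randomness. Expanding the mutual informations gives

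$$n(\lambda\bar a+\bar b+\nu\bar c)=\lambda H(Z^n)+\nu H(Y^n)-(\lambda+\nu)nH(S)+D_1+\mu D_2+\mu D_3+(1+\nu)D_4,$$

where

$$\begin{aligned}D_1&=H(Y^n|M_Z)-H(Z^n|M_Z),& D_2&=H(J^n|M_Z)-H(Z^n|M_Z),\\ D_3&=H(S^n|M_Z)-H(J^n|M_Z),& D_4&=H(S^n|M)-H(Y^n|M).\end{aligned}$$

Set

$$U_i'=(M_Z,Z^{i-1},J_{i+1}^n),\quad U_i=(M_Z,J^{i-1},S_{i+1}^n),\quad V_i=(M_Y,Y^{i-1}).$$

Apply (6) four times. For $j\ne i$, adding $J_j$ to a conditioning that contains $Y_j$ changes nothing. Therefore

$$\begin{aligned}D_1&=\textstyle\sum_i[H(Y_i|U_i',Y_{i+1}^n)-H(Z_i|U_i',Y_{i+1}^n)]\le\sum_i[H(Y_i|U_i')-H(Z_i|U_i')],\\ D_2&=\textstyle\sum_i[H(J_i|U_i')-H(Z_i|U_i')],\\ D_3&=\textstyle\sum_i[H(S_i|U_i)-H(J_i|U_i)],\\ D_4&=\textstyle\sum_i[H(S_i|U_i,V_i)-H(Y_i|U_i,V_i)].\end{aligned}$$

The inequality is the data-processing bound $I(Y_{i+1}^n;Z_i|U_i')\le I(Y_{i+1}^n;Y_i|U_i')$.

Put $U'=(Q,U'_Q)$, $U=(Q,U_Q)$, $V=V_Q$ and $J=J_Q$. Then $(U',U,V)-(X,S)-Y-(Z,J)$ is a Markov chain. Using $H(Z^n)\le nH(Z)$ and $H(Y^n)\le nH(Y)$, we obtain

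$$\begin{aligned}\lambda\bar a+\bar b+\nu\bar c\le{}&\lambda H(Z)+\nu H(Y)-(\lambda+\nu)H(S)\\&+H(Y|U')-\lambda H(Z|U')+\mu H(J|U')\\&+\mu[H(S|U)-H(J|U)]+(1+\nu)[H(S|U,V)-H(Y|U,V)].\end{aligned}$$

The right side equals the expression defining $\Phi$. This proves (8). ∎

### Reduction to weighted sums

**Lemma 5.** Let $\ell>1$. Suppose that for every code, every $\lambda\ge\ell$ and every $\nu\ge0$,

$$\lambda\bar a+\bar b+\nu\bar c\le\max_{\mathcal T}(\lambda a+b+\nu c).\tag{9}$$

Then $R_Y+\ell R_Z$ has the same maximum on $\mathcal C(C)$ and on $\mathcal R(C)$. For $0\le\ell\le1$, this conclusion holds for every channel.

*Proof.* For $\ell\le1$, use (5), the bound $\bar c\le\max_{\mathcal T}c$ from Section 4, and (P4). For $\ell>1$, define

$$f(a,b,c)=\min\{\ell(a+C)+b,\ (\ell-1)(a+C)+c,\ \ell c\}.$$

By (5), $R_Y+\ell R_Z\le f(\bar a,\bar b,\bar c)+o(1)$.

Let $L_w$ be the convex combination of these three affine forms with weights $w$. If $w_1>0$, then $L_w$ is a constant plus $w_1(\lambda a+b+\nu c)$, with $\lambda\ge\ell$ and $\nu\ge0$. Hence $L_w(\bar a,\bar b,\bar c)\le\max_{\mathcal T}L_w$. This extends to $w_1=0$ by continuity. The minimax theorem, (P1) and (P2) now give

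$$f(\bar a,\bar b,\bar c)\le\min_w\max_{\operatorname{conv}\mathcal T}L_w=\max_{\operatorname{conv}\mathcal T}f=\max_{\mathcal T}f.$$

Take a maximizer with $b\ge0$. Since $f(0,0,0)=0$, it has $c\ge0$. If $a+C<0$, then $f\le c$, and $(c,0)\in\mathcal R(C)$. Otherwise the point $(m-r,r)$ from Lemma 4 lies in $\mathcal R(C)$. Its value $m+(\ell-1)r$ equals one of the three forms, so it is at least $f$. ∎

### Choosing the auxiliary receiver

Every auxiliary law satisfies the identity

$$\lambda a+b+\nu c=\Gamma(U)+\mu[I(U;J)-I(U;S)]+(1+\nu)c.\tag{10}$$

So $\Phi$ differs from the right side of (9) only in allowing $U'\ne U$. We choose $J$ to make this freedom useless.

**Case $\lambda\rho\ge1$.** Let $Z$ be a $\rho$-mixture of $Y$ and $Z_0$. Let $J$ be the $\theta$-mixture of $Y$ and $Z_0$, where $\theta=(\lambda\rho-1)/\mu\in[0,1]$. For every $U$,

$$\Gamma(U)=(\lambda\rho-1-\mu\theta)I(U;Y)+[\lambda(1-\rho)-\mu(1-\theta)]I(U;Z_0)=0.$$

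Thus (8) and (10) give (9). Lemma 5 now proves Theorem 2(2).

**Case $\lambda\rho<1$, with $Z_0=G$ as in Theorem 1(B).** Take $J=G$. Then

$$\Gamma(U')=(\lambda\rho-1)I(U';Y|G)\le0,\qquad I(U;G)-I(U;S)\le H(G|S).$$

Hence $\Phi\le\sup\{\mu H(G|S)+(1+\nu)c\}$.

Given any auxiliary law, replace $(U,V)$ by $(G,(U,V))$. This is allowed because $G$ is a function of $(X,S)$. Since $G$ is also a function of $Y$, the replacement increases $c$ by $H(G|U,V,S)\ge0$. Also $\Gamma(G)=0$. By (10), the new law has weighted sum at least $\mu H(G|S)+(1+\nu)c$. So (9) holds again.

Under hypothesis (B), Lemma 5 therefore applies to every $\ell\ge0$. These weighted sums determine $\mathcal R(C)$ within the nonnegative quadrant. With Lemma 4, this proves Theorem 1(B). ∎

## 6. The slot channel

Let $S\in\{\pm1\}$, let $\Theta\in\{1,\dots,q\}$ be an input, and let $\Omega$ be independent and uniform on $\{1,\dots,q\}$. The *slot channel* outputs

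$$\Pi=(\Theta,\Omega)\ \text{ if }S=1,\qquad \Pi=(\Omega,\Theta)\ \text{ if }S=-1.$$

Put $\varepsilon=\log(1+1/q)$.

**Lemma 6.** Every law of $(S^k,\Theta^k)$ satisfies $H(S^k)-H(\Pi^k)\le k(\varepsilon-\log q)$.

*Proof.* Let $k=1$, and let $p_s$ be the law of $\Theta$ given $S=s$. Bound $H(S|\Pi)$ by the cross-entropy of the guess that assigns $S=1$ the probability $p_1(\pi_1)/(p_1(\pi_1)+p_{-1}(\pi_2))$. With Jensen's inequality,

$$H(S|\Pi)\le\mathbb E\log\frac{p_S(\Theta)+p_{-S}(\Omega)}{p_S(\Theta)}\le H(\Theta|S)+\mathbb E\log(1+p_{-S}(\Omega))\le H(\Theta|S)+\varepsilon.$$

Now use $H(S)-H(\Pi)=H(S|\Pi)-H(\Theta|S)-\log q$. For general $k$, apply this bound conditionally to each term of (6). ∎

**Corollary 7.** The outer bound (2) is not tight, even for erasure degradation.

*Proof.* Take $q=8$, $S$ uniform, $Y=\Pi$ and $C=0$. Let $Z$ be $Y$ erased with probability $\frac12$. Theorem 1(B) and Lemma 6 give

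$$R_Y+2R_Z\le2a+b=c-I(U;S)\le2\log8-\log2+\varepsilon-\log8=\log\tfrac92.$$

In (2), take $\Theta$ uniform and independent of $S$, with $U_0=\Theta\bmod4$, $U_1=S$ and $V=\Theta$. The three expressions in (2) equal $\frac58\log2$, $\log2$ and $\log2$. So (2) contains a pair with $R_Y+2R_Z=\frac94\log2>\log\frac92$. ∎

## 7. Proof of Theorem 3

The improved code carries the weak user's message in correlations between the state at one time and the input at another. A slot channel placed in parallel lets us bound every possible choice of $V$.

### The channel

Fix $0<\tau\le\frac12$, $\mu>0$, and integers $q\ge4$ and $N\ge1$. Put

$$\lambda=1+\mu,\qquad\alpha=\frac1{2(1+\tau^2)},\qquad\beta=\tau\alpha.$$

The state is uniform on $\{\pm1\}$. The input is $X=(T,\Theta,G)$, with $T\in\{\pm1\}$ and $G\in\{1,\dots,N\}$. The outputs are

$$Y=(A,B,\Pi,G),\qquad Z=(B,\tilde G).$$

Here $\Pi$ is the slot output, and $\tilde G$ equals $G$ with probability $1/\lambda$ and is erased otherwise. The signs $A,B\in\{\pm1\}$ have means

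$$\mathbb E[B|S,T]=\alpha S+\beta T,\qquad\mathbb E[A|S,T]=\beta S-\alpha T.$$

All components use independent randomness. The channel is physically degraded. The input $G$ serves only to saturate the cooperation link.

We need three facts.

- **(F1)** The two means always have absolute values $\alpha+\beta$ and $\alpha-\beta$, in some order. So $H(A,B|S=s,T=t)$ is a constant $h_0$.
- **(F2)** $\mathbb E[B+\tau A|S,T]=S/2$.
- **(F3)** If $(S,T)$ is uniform, then $(A,B)$ is uniform, $\mathbb E[S|A,B]=\alpha B+\beta A$, and $\mathbb E[T|A,B]=\beta B-\alpha A$.

Fact (F3) follows from

$$4\Pr(A=\xi,B=\zeta|s,t)=1+\zeta(\alpha s+\beta t)+\xi(\beta s-\alpha t)+\xi\zeta(\beta^2-\alpha^2)st.$$

Put $c_0=\log(2q)-h_0$ and $R^*=c_0+\log N+\lambda C$. A sign with mean $x$ has entropy $\log2-\phi(x)$, where

$$\phi(x)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)},\qquad\frac{x^2}2\le\phi(x)\le\frac{x^2}2+\frac{x^4}5.$$

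### An entropy inequality

**Lemma 8.** The inequality

$$\mu[H(S^k)-H(B^k)]\le k\log2-H(A^k|B^k)\tag{11}$$

holds for every law of $(S^k,T^k)$ in each of these cases:

1. $k=1$ and $\mu=3/(4\tau^2)$;
2. $k$ is arbitrary, $\tau=\frac12$ and $\mu=1/(2k\cdot25^k)$.

*Proof of case 1.* The function $\sqrt\phi$ is even and vanishes at zero. It is convex, because it is the $\ell^2$ norm of a sequence of nonnegative convex functions. By (F2), $\mathbb EB=\frac12\mathbb ES-\tau\mathbb EA$. Since $\frac12+\tau\le1$, convexity and the Cauchy–Schwarz inequality give

$$\phi(\mathbb EB)\le\Big(\tfrac12\sqrt{\phi(\mathbb ES)}+\tau\sqrt{\phi(\mathbb EA)}\Big)^2\le\Big(\tfrac14+\mu\tau^2\Big)\Big(\phi(\mathbb ES)+\frac{\phi(\mathbb EA)}\mu\Big).$$

The first factor is $1$. Hence $\mu[H(S)-H(B)]\le\log2-H(A)\le\log2-H(A|B)$.

*Proof of case 2.* Let $\Delta$ be the right side of (11). It is the relative entropy of $P_{A^kB^k}$ with respect to $\mathrm{Unif}\times P_{B^k}$.

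For $\Lambda\subseteq\{1,\dots,k\}$, consider $\prod_{i\in\Lambda}(B_i+A_i/2)$. By (F2), its mean under the first law is $2^{-|\Lambda|}\mathbb E\prod_\Lambda S_i$. Under the second law its mean is $\mathbb E\prod_\Lambda B_i$. Pinsker's inequality gives

$$\Big|\mathbb E\prod_\Lambda B_i-2^{-|\Lambda|}\mathbb E\prod_\Lambda S_i\Big|\le(3/2)^{|\Lambda|}\sqrt{2\Delta}.$$

Let $f_B$ and $f_S$ be the densities of $B^k$ and $S^k$ relative to the uniform law. Let $\tilde f$ be the density of $S^k$ after each sign is flipped independently with probability $\frac14$. Its Fourier coefficients are $2^{-|\Lambda|}\mathbb E\prod_\Lambda S_i$. Summing over $\Lambda$,

$$\|f_B-\tilde f\|_\infty\le\delta:=(5/2)^k\sqrt{2\Delta}.$$

Write $\operatorname{Ent}$ for relative entropy with respect to the uniform law, and put $\gamma=2^{-k}$. Every entry of the flipping kernel is at least $4^{-k}$. So $\tilde f=\gamma+(1-\gamma)f'$, where $f'$ is the image of $f_S$ under a doubly stochastic kernel. In particular, $\operatorname{Ent}f'\le\operatorname{Ent}f_S$.

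If $\delta\le\gamma$, then

$$f_B=(1-\gamma)f'+\gamma\big(1+(f_B-\tilde f)/\gamma\big)$$

is a mixture of two densities. Relative entropy is convex and is at most the $\chi^2$ divergence, so $\operatorname{Ent}f_B\le\operatorname{Ent}f_S+(\delta/\gamma)^2$. If $\delta>\gamma$, then $\operatorname{Ent}f_B\le k\log2\le k(\delta/\gamma)^2$. In both cases,

$$H(S^k)-H(B^k)=\operatorname{Ent}f_B-\operatorname{Ent}f_S\le k(\delta/\gamma)^2=2k\cdot25^k\Delta.\qquad∎$$

### An upper bound on the $k$-letter region

**Lemma 9.** If (11) holds for every law, then every pair in $\mathcal R_k(C)$ satisfies $R_Y+\lambda R_Z\le R^*+\varepsilon$.

*Proof.* Fix a $k$-letter auxiliary law and omit the superscripts $k$. Let $\Lambda$ be the random set of unerased positions of $G$. For each fixed $\Lambda$, the chain rule gives

$$H(G_\Lambda|B,U)\ge\sum_{i\in\Lambda}H(G_i|G^{i-1},B,U).$$

Averaging over $\Lambda$ yields $H(G_\Lambda|B,U,\Lambda)\ge H(G|B,U)/\lambda$. We also have $H(B,G_\Lambda|\Lambda)\le k\log2+(k/\lambda)\log N$ and $H(S)=k\log2$. Therefore

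$$\lambda a\le k\log N+\lambda[H(S|U)-H(B|U)]-H(G|B,U).$$

By (F1), $H(Y|U,V)\ge H(\Pi|U,V)+kh_0$. Lemma 6, applied given $(U,V)$, then gives

$$H(S|U,V)-H(Y|U,V)\le k(\varepsilon-\log q-h_0).$$

Since $H(Y|U)\le H(B|U)+H(A|B,U)+H(G|B,U)+2k\log q$, it follows that

$$b\le H(B|U)-H(S|U)+H(A|B,U)+H(G|B,U)+k(\log q-h_0+\varepsilon).$$

Add the bounds on $\lambda a$ and $b$, and apply (11) given $U$. The result is $\lambda a+b\le k(c_0+\log N+\varepsilon)$. Finally, (3) implies $k(R_Y+\lambda R_Z)\le\lambda a+b+\lambda kC$. ∎

### A better code

Let $g(s^n,t^n)$ satisfy $|g|\le1$ and $\sum_{t^n}g(s^n,t^n)=0$ for every $s^n$. Let $K$ be a uniform sign, and set

$$\Pr(s^n,t^n|K)=4^{-n}\big(1+Kg(s^n,t^n)\big).$$

Then $(S^n,T^n)$ is uniform and $K$ is independent of $S^n$. Put

$$\hat g=\mathbb E[g(S^n,T^n)|A^n,B^n],\qquad\bar g=\mathbb E[\hat g|B^n].$$

By Bayes' rule, $\hat g=\mathbb E[K|A^n,B^n]$ and $\bar g=\mathbb E[K|B^n]$. Define $a_0=I(K;B^n)$ and $d_0=I(K;A^n|B^n)$, so that

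$$a_0=\mathbb E\phi(\bar g),\qquad a_0+d_0=\mathbb E\phi(\hat g).$$

These numbers do not depend on $q$ or $N$.

Take $\Theta^n$ and $G^n$ uniform and independent of each other and of $(K,S^n,T^n)$. Then $\Pi^n$ is uniform and independent of $(K,A^n,B^n,G^n)$. With $U=(K,G^n)$ and $V=(S^n,T^n,\Theta^n)$, the $n$-letter triple is

$$a=a_0+\tfrac n\lambda\log N,\qquad b=nc_0-a_0-d_0,\qquad c=n(c_0+\log N).$$

Here $b\ge0$, because $c_0\ge\log2\ge a_0+d_0$. Choose $N$ with $(\mu/\lambda)\log N\ge C$. Then $a+b+nC\le c$, so Lemma 4 shows that $(R_Y,R_Z)=(b/n,\ a/n+C)$ is achievable. This pair satisfies

$$R_Y+\lambda R_Z=R^*+\frac{\mu a_0-d_0}{n}.\tag{12}$$

**Proof of Theorem 3(1).** Take $\tau=\frac12$, $\mu=3$ and $q=4096$, so that $\alpha=\frac25$ and $\beta=\frac15$. Take $n=2$ and $g=(s_1t_2+t_1s_2)/2$. By (F3),

$$\hat g=\frac{4B_1B_2-3B_1A_2-3A_1B_2-4A_1A_2}{50}.$$

Thus $|\bar g|=0.08$, while $|\hat g|$ equals $0.12$ or $0.16$ with equal probability. The bounds on $\phi$ give

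$$3a_0-d_0=4\phi(0.08)-\tfrac12[\phi(0.12)+\phi(0.16)]>0.0128-0.0101=0.0027.$$

So (12) exceeds $R^*+0.00135$. Lemmas 8(1) and 9 bound $R_Y+4R_Z$ on $\mathcal R(C)$ by $R^*+\varepsilon<R^*+0.00025$. ∎

For the remaining parts, take

$$g=\prod_{i=1}^n(\alpha s_i+\beta t_i)-\alpha^n\prod_{i=1}^ns_i.$$

This sums to zero over $t^n$. Also $|g|=|\prod_i(\alpha+\beta s_it_i)-\alpha^n|\le1$, since both terms lie in $[0,1]$.

Put $\sigma=\alpha^2+\beta^2\le\frac14$ and $x=\sigma^n-\alpha^{2n}\in(0,\frac14]$. By (F3),

$$\hat g=\sigma^n\prod_iB_i-\alpha^n\prod_i(\alpha B_i+\beta A_i),\qquad\bar g=x\prod_iB_i,\qquad\mathbb E(\hat g-\bar g)^2=\alpha^{2n}x.$$

Hence $a_0\ge x^2/2>0$. Bounding relative entropy by the $\chi^2$ divergence gives $d_0\le\alpha^{2n}x/(1-x^2)$. Therefore

$$\frac{d_0}{a_0}\le\frac3{(1+\tau^2)^n-1}\longrightarrow0\qquad(n\to\infty).\tag{13}$$

**Proof of Theorem 3(2).** Take $\tau$ and $\mu$ from Lemma 8(2). By (13), we can choose $n$ with $\mu a_0>d_0$. Then choose $q$ with $\varepsilon<(\mu a_0-d_0)/n$. The achievable pair in (12) violates the bound of Lemma 9, so it lies outside $\mathcal R_k(C)$. ∎

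**Proof of Theorem 3(3).** Take $C=0$, $N=1$ and $\mu=3/(4\tau^2)$, with $\tau$ small enough that $\lambda\ge3\kappa$. Choose $n$ with $d_0\le a_0$, and then $q$ with $\varepsilon\le a_0/n$. The achievable pair has $R_Z=a_0/n>0$ and $R_Y\ge c_0-2R_Z$. If $(R_Y,R_Z')\in\mathcal R(0)$, then Lemmas 8(1) and 9 give

$$\lambda R_Z'\le c_0+\varepsilon-R_Y\le3R_Z.$$

Hence $R_Z'\le R_Z/\kappa$. ∎
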